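\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\herm}{{\sf H}}
\newcommand{\dleq}{\mathrel{\dot\leq}}
\newcommand{\dgeq}{\mathrel{\dot\geq}}
\newcommand{\gv}{{\bf g}}
\newcommand{\hv}{{\bf h}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\zv}{{\bf z}}
\newcommand{\uv}{{\bf u}}
\newcommand{\wv}{{\bf w}}
\newcommand{\cv}{{\bf c}}
\newcommand{\Xm}{{\bf X}}
\newcommand{\Hm}{{\bf H}}
\newcommand{\Fm}{{\bf F}}
\newcommand{\Id}{{\bf I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}

\begin{document}

\title{The Diversity-Multiplexing Tradeoff of Half-Duplex Relaying
at Every Block Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal Diversity-Multiplexing Tradeoff (DMT), over
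all protocols, of the single-antenna quasi-static Rayleigh channel
with a direct link and $N$ half-duplex relays, for every $N$ and
every block length $n$. It equals $\min\{n,N+1\}(1-r)$, except for
one relay and odd $n\geq3$, where it is an explicit curve with three
linear pieces. Thus the transmit diversity bound $(N+1)(1-r)$,
previously attained in the limit of infinite block length, is
attained in $N+1$ channel uses and in no fewer. With one relay, or
with relays that do not hear each other, each receiver needs only the
gains of its own incoming links. Arbitrary inter-relay links are
allowed if the destination knows all gains. The converse contains a
lower bound on the error probability of arbitrary space-time codes
that are shorter than the number of transmit antennas. Finally, for
one relay we give an explicit code of length two with diversity
$2(1-r)$. For every $0<r<1$ this exceeds the tradeoff found by Kumar
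and Caire for dynamic decode and forward of any finite length.
\end{abstract}

\section{Introduction}

A single-antenna source helped by $N$ relays can be no more reliable
than a transmitter with $N+1$ antennas. In terms of the
diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT},
this is the \emph{transmit diversity bound} $d(r)\leq(N+1)(1-r)$.
Unlike an antenna, however, a half-duplex relay must spend part of
the block listening. It is therefore natural to ask how long the
block must be for the bound to be reached, and what is achievable
when the block is shorter.

Cooperative protocols for slow fading were analyzed by Laneman et al.\
\cite{LTW}. Azarian et al.\ \cite{AES} introduced dynamic decode and
forward (DDF), which for one relay and infinite block length meets
the bound when $r\leq1/2$. Explicit DDF codes were given in \cite{EK}.
Kumar and Caire \cite{KC} found the DMT of single-relay DDF at finite
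block length, accounting for relay errors and for a destination that
does not know when the relay starts to transmit. Their tradeoff is
below the bound for all $0<r<1$. Yang and Belfiore \cite{YB} showed
that slotted amplify and forward also falls short at every finite
length.

Pawar, Avestimehr and Tse \cite{PAT} attained the bound for all $r$,
with $N$ relays that do not hear each other, using the
quantize-map-and-forward (QMF) scheme of \cite{ADT}. Later work
treats quantize and forward with receiver channel knowledge
\cite{YKSP}, multiple antennas \cite{KV}, and links with unequal SNR
exponents \cite{KOD}. These are outage results: the block length
tends to infinity before the SNR does.

The present paper fixes the block length, as in \cite{KC}, but places
no restriction on the protocol or on the number of relays. We obtain
the optimal DMT in all cases. In particular, the tradeoff of
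\cite{PAT} needs only $N+1$ channel uses. The proof has three main
parts: a covering argument that gives a converse for blocks too short
for the outage bound to be tight, an analysis of QMF with scalar
quantizers over a single block, and listening schedules that respect
causality without losing diversity.

Section~\ref{sec:model} gives the model and recalls the closest
results. Section~\ref{sec:main} contains the characterization of the
DMT, and Section~\ref{sec:code} the explicit code. Two lemmas are
proved in the appendices.

\section{Problem definition and background}\label{sec:model}

\subsection{System model}

The source has index $0$ and the relays have indices $1,\ldots,N$.
The gain from node $j$ to the destination is $g_j$, and the gain from
the source to relay $i$ is $h_i$. These gains are i.i.d.\
$\mathcal{CN}(0,1)$. The matrix $\Fm=(f_{ij})$ of inter-relay gains
is independent of $(\gv,\hv)$ and has an arbitrary distribution. All
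gains are constant over a block of $n$ channel uses. If node $j$
sends $x_{j,t}$ at time $t\in[n]=\{1,\ldots,n\}$, the signals at the
destination and at relay $i$ are
\[
y_t=\sum_{j=0}^N g_jx_{j,t}+w_t,\qquad
z_{i,t}=h_ix_{0,t}+\sum_{j\neq 0,i}f_{ij}x_{j,t}+v_{i,t},
\]
with independent $\mathcal{CN}(0,1)$ noises. At each time, relay $i$
either \emph{listens}, in which case it observes $z_{i,t}$ and
$x_{i,t}=0$, or \emph{transmits}, in which case it observes nothing.

A scheme has $K\geq2$ equiprobable messages $\omega$. The source
codeword is a function of $\omega$. The mode and the symbol of a
relay at time $t$ are arbitrary measurable functions of its incoming
gains and its past observations. For every realization of the gains
we require $\EE|x_{j,t}|^2\leq\rho$ for all $j,t$, the average being
over message and noise.

The destination observes $\yv$ and knows $\gv$. It is not told the
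modes of the relays. If $N=1$, or more generally if $\Fm\equiv0$, it
knows nothing else. For $N=1$ this is the model of \cite{KC}. (A fixed
ratio between the relay and destination SNRs, allowed there, changes
only constants below.) If inter-relay links are present, we assume
that the destination also knows $\hv$ and $\Fm$, as is customary for
QMF \cite{KOD}.

\subsection{Diversity-Multiplexing Tradeoff}

We use the exponential notation $\doteq,\dleq,\dgeq$ of \cite{ZT},
which ignores factors $\rho^{o(1)}$ as $\rho\to\infty$. For
$0\leq r\leq1$, let $d^*_{N,n}(r)$ be the supremum of all $d$ such
that some family of schemes of length $n$ has $K\doteq\rho^{nr}$ and
average error probability $P_e\dleq\rho^{-d}$. Logarithms are natural,
$[x]_+=\max\{x,0\}$, and $\rho$ is assumed large. The letters $c,C$
denote positive constants that depend only on the dimensions and may
change from line to line.

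\subsection{Existing results}

Theorems 1 and 2 of \cite{KC} express the DMT $d_M^*(r)$ of DDF with
$M\geq2$ slots of $T$ symbols, so that $n=MT$, as a minimum over the
$M$ relay decision times. The term in which the relay stays silent
gives
\begin{equation}\label{eq:KC}
d_M^*(r)\leq 1-r+\Big[1-\frac{Mr}{M-1}\Big]_+ .
\end{equation}
For amplify and forward with $M$ slots and $N$ relays, the DMT is at
most $1-r+N[1-Mr/(M-1)]_+$ \cite{YB}. In both cases relaying gains
nothing for $r\geq1-1/M$. The scheme of \cite{PAT} achieves
$(N+1)(1-r)$ for $\Fm\equiv0$ by coding over many long blocks, each
divided equally among the $2^N$ listen/transmit states.

\section{DMT of half-duplex relaying with finite length}\label{sec:main}

If $N=1$ and $n=2k+1$ with $k\geq1$, define
\begin{equation}\label{eq:odd}
d_{1,n}(r)=\begin{cases}
2(1-r), & 0\leq r\leq \frac{k}{n+1},\\[2pt]
3-\frac{2nr}{k}, & \frac{k}{n+1}\leq r\leq\frac kn,\\[2pt]
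\frac{n}{k+1}(1-r), & \frac kn\leq r\leq1 .
\end{cases}
\end{equation}
For $r\leq k/n$ this equals $\min\{2(1-r),\,3-2nr/k\}$. For all other
$N,n\geq1$, define
\begin{equation}\label{eq:gen}
d_{N,n}(r)=\min\{n,N+1\}\,(1-r).
\end{equation}
We first show that $d_{N,n}$ is an upper bound, and then that it is
achieved.

\subsection{Upper bound}

\begin{thm}\label{thm:upper}
For all $N,n\geq1$ and $0\leq r\leq1$, we have
$d^*_{N,n}(r)\leq d_{N,n}(r)$.
\end{thm}

\begin{IEEEproof}
We use the following lemma, proved in Appendix~\ref{app:miso}. For
$n\geq L$ its exponent is that of the outage bound of \cite{ZT}. The
case $n<L$ requires a different argument.

\begin{lem}\label{lem:miso}
Let $K\geq2$ and $A\geq1$, and let $\Xm_1,\ldots,\Xm_K\in\CC^{n\times L}$
have pairwise differences of operator norm at most $A$. Let
$\yv=\Xm_\omega\gv+\wv$, where $\omega$ is uniform,
$\gv\sim\mathcal{CN}(0,\Id_L)$ and $\wv\sim\mathcal{CN}(0,\Id_n)$,
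all independent. Every decoder that knows $\yv$ and $\gv$ has
\[
P_e\geq c\,\big(\min\{1,K^{1/n}A^{-2}\}\big)^{\min\{n,L\}} .
\]
\end{lem}

\emph{1) The general bound.}
Let $L=N+1$. Let $U$ consist of $\hv$, $\Fm$ and all relay noises,
and reveal $U$ to the destination. Given $U$, the $n\times L$ matrix
$\Xm_\omega$ of transmitted symbols is a function of the message,
and $(\gv,\wv)$ is independent of $(U,\omega)$. By Markov's
inequality, with probability at least $1/2$ the average of
$\|\Xm_\omega\|_F^2$ over $\omega$ is at most $2nL\rho$. In that case
more than half of the messages, and so at least two, satisfy
$\|\Xm_\omega\|_F^2\leq4nL\rho$. Lemma~\ref{lem:miso}, applied to
these messages with $A=4\sqrt{nL\rho}$, gives
$P_e\dgeq\rho^{-\min\{n,L\}(1-r)}$. This proves the bound
\eqref{eq:gen} and the first line of \eqref{eq:odd}.

\emph{2) One relay and $n=2k+1\geq3$.}
We need a sphere-packing estimate. Suppose that a decoder observes
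$\yv=\uv+\wv\in\CC^n$, where $\wv\sim\mathcal{CN}(0,\Id_n)$ is
independent of $(\omega,\uv)$. For fixed $R_1,\ldots,R_n\geq0$,
\begin{equation}\label{eq:sp}
P(\text{correct decision},\ |u_t|\leq R_t\ \forall t)
\leq\frac CK\prod_{t=1}^n(1+R_t^2).
\end{equation}
Indeed, for such $\uv$ the conditional density of $\yv$ is at most
$\prod_t\pi^{-1}\exp(-[|y_t|-R_t]_+^2)$. This function has integral
at most $C\prod_t(1+R_t^2)$, and the $K$ decision regions are
disjoint. By conditioning, \eqref{eq:sp} also holds for decoders that
use independent randomness.

Fix $0\leq a\leq b\leq1$ with $(k+1)a+kb<nr$. The event
\[
\rho|g_0|^2\leq\rho^a,\qquad \rho|h_1|^2\leq\rho^b,\qquad
\rho|g_1|^2\leq\rho^b
\]
has probability $\doteq\rho^{-(3-a-2b)}$. Fix gains in this event.
Let $\mathcal P$ be the event that all $2n$ transmitted symbols have
squared modulus at most $4n\rho$. Its complement has probability at
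most $1/2$. Let $\Lambda$ be the random set of times at which the
relay listens. We claim that, for each $\Lambda_0\subseteq[n]$,
\begin{equation}\label{eq:pattern}
P(\text{correct decision},\ \mathcal P,\ \Lambda=\Lambda_0)
\leq C\rho^{(k+1)a+kb}/K .
\end{equation}

Suppose that $|\Lambda_0|\geq k+1$. On the event in question, the
noiseless signal at the destination has squared modulus at most
$C\rho^a$ on $\Lambda_0$ and at most $C\rho^b$ elsewhere. Thus
\eqref{eq:sp} gives \eqref{eq:pattern}.

Suppose that $|\Lambda_0|\leq k$. Consider an auxiliary receiver that
observes $g_0x_{0,t}+w_t$ for all $t$, and $h_1x_{0,t}+v_{1,t}$ for
$t\in\Lambda_0$. It simulates the relay, giving up if the modes depart
from $\Lambda_0$. It then forms $\yv$ and runs the decoder of the
destination. On $\{\Lambda=\Lambda_0\}$ it reproduces the decision of
the destination. After a unitary rotation at each $t\in\Lambda_0$,
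its observations consist of independent pure noise and the outputs of
$n$ scalar channels with inputs $x_{0,t}$. The squared gains are
$|g_0|^2+|h_1|^2$ on $\Lambda_0$ and $|g_0|^2$ elsewhere. Again
\eqref{eq:sp} gives \eqref{eq:pattern}.

Summing \eqref{eq:pattern} over the $2^n$ sets $\Lambda_0$, we see
that the conditional error probability is at least $1/2-o(1)$,
uniformly over the gains considered. Hence
$d^*_{1,n}(r)\leq3-a-2b$. For $0<r\leq k/n$ take $a=0$ and
$b\uparrow nr/k$. For $r>k/n$ take $b=1$ and
$a\uparrow(nr-k)/(k+1)$. This gives the other two lines of
\eqref{eq:odd}.
\end{IEEEproof}

\subsection{Achievability}

\begin{thm}\label{thm:ach}
For all $N,n\geq1$ and $0\leq r\leq1$, diversity $d_{N,n}(r)$ is
achieved by schemes that obey the peak constraint
$|x_{j,t}|^2\leq\rho$. Consequently,
\[ d^*_{N,n}(r)=d_{N,n}(r). \]
\end{thm}

\begin{IEEEproof}
We use a symbol-by-symbol form of QMF. As in \cite{ADT}, errors are
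classified according to the nodes that can distinguish the true
message from a false one. As in \cite{KC}, we use distance tests with
a radius that grows slowly with $\rho$, and the destination searches
over the unknown state of the relays. Put $\eta=\log\rho$.

\emph{Relay processing:}
The \emph{label} $\kappa_i$ of relay $i$ is the largest element of
$\{0\}\cup\{2^{-j}:j=0,1,\ldots,\lfloor\log_2\rho\rfloor\}$ that does
not exceed $|h_i|$. The relay listens at a set of times
$\Lambda_i\subseteq[n]$, chosen below, which may depend on its label
but on nothing else. At $t\in\Lambda_i$ it rounds
$(\kappa_i/h_i)z_{i,t}$ to a nearest Gaussian integer $q_{i,t}$. Its
\emph{effective gains} are thus $\kappa_i$ from the source and
$\tilde f_{ij}=\kappa_if_{ij}/h_i$ from relay $j$, and the noise is
not amplified. The destination knows the $\tilde f_{ij}$, because
either they vanish or it knows $\hv$ and $\Fm$. The \emph{record} of
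relay $i$ at time $t\geq0$ is
\[
\sigma_{i,t}=\big(\kappa_i,(q_{i,s})_{s\in\Lambda_i,\,s\leq t}\big).
\]

\emph{Codebook generation:}
Draw table entries $\xi_{0,t}(\omega)$ and $\xi_{i,t}(\sigma)$, for
all times, messages, relays and possible records, independently and
uniformly from the disc $\{|x|\leq\sqrt\rho\}$. At time $t$ the source
sends $\xi_{0,t}(\omega)$, and a transmitting relay sends
$\xi_{i,t}(\sigma_{i,t-1})$.

\emph{Destination decoding:}
Consider a message $\omega'$, labels $\kappa_i'$, and Gaussian integers
$q'_{i,s}$ for the listening times $s\leq t$ that correspond to these
labels. They determine records $\sigma'_{i,s}$ and, through the
tables, symbols $x'_{j,s}$ for $s\leq t$. We call these data an
\emph{explanation of length $t$} if
\begin{equation}\label{eq:expl}
\Big|y_s-\sum_jg_jx'_{j,s}\Big|\leq2\eta,\qquad
\Big|q'_{i,s}-\kappa'_ix'_{0,s}-\sum_{j\neq0,i}\tilde f_{ij}x'_{j,s}\Big|
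\leq2\eta
\end{equation}
for all $s\leq t$ and all $q'_{i,s}$ in the data. The destination
outputs the message of any explanation of length $n$, if one exists.

Except with probability $n(N+1)e^{-\eta^2}$, which decays faster than
any power of $\rho$, all noise samples have modulus at most $\eta$.
The true data are then an explanation. An error therefore requires a
\emph{false} explanation, meaning one with $\omega'\neq\omega$.

\emph{Error probability analysis:}
A \emph{cut} is a vector $\tau\in\{0,\ldots,n\}^N$. An explanation of
length $t$ \emph{follows} $\tau$ if, for all $i$ and $1\leq s\leq t$,
we have $\sigma'_{i,s}=\sigma_{i,s}$ exactly when $s\leq\tau_i$.
Records that differ continue to differ, so every explanation of
length $n$ follows some cut. Using the true listening sets, define
\[
\Sc_t=\{0\}\cup\{j\geq1:t\notin\Lambda_j,\ \tau_j<t\},\qquad
\Rc_t=\{\text{destination}\}\cup\{i\geq1:t\in\Lambda_i,\ \tau_i\geq t\}.
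\]
Let $\Hm_t$ be the matrix of effective gains from $\Sc_t$ to $\Rc_t$,
and put
\[
Z_{\tau,t}=\det(\Id+\rho\Hm_t\Hm_t^\herm),\qquad
Z_\tau=\prod_{t=1}^nZ_{\tau,t}.
\]
Note that $Z_{\tau,t}\geq1+\rho|e|^2$ for every entry $e$ of $\Hm_t$,
and that $g_0$ is always an entry.

\begin{lem}\label{lem:count}
Fix the gains, the message, and noise samples of modulus at most
$\eta$. The expected number, over the tables, of false explanations of
length $n$ that follow $\tau$ is at most $\eta^CK/Z_\tau$.
\end{lem}

To prove the lemma, let $\xv$ have independent components uniform on
the disc, and let $\Hm$ have at most $N+1$ rows and columns. For every
vector $\cv$,
\begin{equation}\label{eq:ball}
P(\|\Hm\xv-\cv\|_\infty\leq4\eta)\leq
\frac{C\eta^{2N+2}}{\det(\Id+\rho\Hm\Hm^\herm)} .
\end{equation}
Indeed, the density of $\xv$ is at most $C$ times the
$\mathcal{CN}(0,\rho\Id)$ density. For an independent
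$\uv\sim\mathcal{CN}(0,\Id)$, the density of $\Hm\xv+\uv$ is therefore
at most $C/\det(\Id+\rho\Hm\Hm^\herm)$. The event in \eqref{eq:ball}
and the independent event $\|\uv\|_\infty\leq1$ together imply
$\|\Hm\xv+\uv-\cv\|_\infty\leq4\eta+1$, and \eqref{eq:ball} follows.

Now fix $\omega'\neq\omega$ and the labels $\kappa'_i$. Let $E_t$ be
the number of explanations of length $t$ with this message and these
labels that follow $\tau$, so that $E_0=1$. Condition on the tables for
times before $t$, and take one of the $E_{t-1}$ explanations. The
arguments at which the tables are read at time $t$ are then fixed, for
both the true and the false data.

If some relay $j\in\Sc_t$ has $\sigma'_{j,t-1}=\sigma_{j,t-1}$, its two
records still agree at time $t>\tau_j$, and no extension follows
$\tau$. Otherwise the true symbols $\xv=(x_{j,t})_{j\in\Sc_t}$ are
table entries that the false data do not use. They are therefore
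independent of all the $x'_{j,t}$ and of the remaining true symbols,
on which we also condition. In an extension that follows $\tau$, each
relay $i\in\Rc_t$ has $q'_{i,t}=q_{i,t}$. By \eqref{eq:expl}, the true
and false noiseless signals differ by at most $4\eta$ at every node
of $\Rc_t$. This is an event of the form \eqref{eq:ball} with
$\Hm=\Hm_t$. Moreover, \eqref{eq:expl} leaves at most $C\eta^2$ values
for each $q'_{i,t}$. Hence
\[
\EE[E_t]\leq C\eta^{4N+2}\,\EE[E_{t-1}]/Z_{\tau,t}.
\]
Iterating, and summing over the at most $K(C\eta)^N$ choices of
message and labels, proves the lemma.

We now apply Markov's inequality and Gallager's device
$\min\{1,x\}\leq x^s$ \cite{Gal}. For any $0<s\leq1$, the contribution
of the cut $\tau$ to the ensemble error probability, given the gains,
is at most
\begin{equation}\label{eq:gal}
\eta^C\,(K/Z_\tau)^s .
\end{equation}
There are $(n+1)^N$ cuts, so it suffices to treat each separately.
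Some choice of tables then does as well as the ensemble average. Put
\[
G_j=1+\rho|g_j|^2,\quad B_i=1+\rho\kappa_i^2,\quad
W_0=G_0,\quad W_i=\min\{B_i,G_i\}\ \ (i\geq1).
\]
The choice of labels gives
$B_i\geq\frac14(1+\rho\min\{1,|h_i|^2\})$. So each of these variables
$V$ satisfies $P(V\leq u)\leq Cu/\rho$ for $u\geq1$, and consequently
\begin{equation}\label{eq:mom}
\EE[V^{-s}]\dleq\rho^{-\min\{s,1\}}\qquad(s>0).
\end{equation}
It remains to choose the listening sets.

\emph{1) Balanced schedules.}
Let the $\Lambda_i$ be fixed sets. Say that relay $i$ \emph{bridges}
$J\subseteq[n]$ if there are $t<t'$ in $J$ with $t\in\Lambda_i$ and
$t'\notin\Lambda_i$. Let $\beta(J)$ be the number of relays that bridge
$J$, and let $\theta=n/(N+1)$. The schedule is \emph{balanced} if
\begin{equation}\label{eq:bal}
|J|\leq\theta\,(\beta(J)+1)\qquad\text{for all }J\subseteq[n].
\end{equation}
The next lemma is proved in Appendix~\ref{app:sched}.

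\begin{lem}\label{lem:sched}
Let $N\geq0$ and $n\geq N+1$. Exclude the case of $N=1$ with $n$ odd,
and the case $(N,n)=(2,5)$. Then a balanced schedule exists.
\end{lem}

Take a balanced schedule and any cut $\tau$. For $u\geq1$ let
$J_u=\{t:Z_{\tau,t}\leq u\}$. Suppose that relay $i$ bridges $J_u$
through $t<t'$. If $\tau_i\geq t$, then $\kappa_i$ is an entry of
$\Hm_t$. If $\tau_i<t$, then $g_i$ is an entry of $\Hm_{t'}$. In both
cases $W_i\leq u$. Also $W_0\leq u$ if $J_u$ is nonempty. Therefore
\begin{equation}\label{eq:level}
|J_u|\leq\theta\,\#\{0\leq i\leq N:W_i\leq u\}.
\end{equation}
Subtracting from $n=\theta(N+1)$ gives
$\#\{t:Z_{\tau,t}>u\}\geq\theta\,\#\{i:W_i>u\}$. Integrating against
$du/u$ over $[1,\infty)$, we obtain
\begin{equation}\label{eq:prod}
Z_\tau\geq(W_0W_1\cdots W_N)^\theta .
\end{equation}
This is the counterpart, for cuts that move in time, of the inequality
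in \cite{PAT} that bounds a cut by the average of $N+1$ links. The
$W_i$ are independent, so \eqref{eq:gal} with $s=1/\theta$ and
\eqref{eq:mom} give
\[
P_e\dleq K^{1/\theta}\rho^{-(N+1)}\doteq\rho^{-(N+1)(1-r)}.
\]
If $n\leq N$, apply this result to $n-1$ of the relays and keep the
others silent. The diversity is then $n(1-r)$.

\emph{2) The case $(N,n)=(2,5)$.}
Take $\Lambda_1=\{1,3\}$ and $\Lambda_2=\{1,2,4\}$. Every pair of times
other than $\{2,4\}$ is bridged by some relay, and every set of four
times is bridged by both. Since $\theta=5/3$, only $J=\{2,4\}$ violates
\eqref{eq:bal}. If $\tau_1\leq3$, then $g_1$ is an entry of $\Hm_4$.
If $\tau_2\geq2$, then $\kappa_2$ is an entry of $\Hm_2$. In either
case \eqref{eq:level} holds also when $J_u=\{2,4\}$, and the previous
argument applies.

Let $\tau_1\geq4$ and $\tau_2\leq1$. Then $Z_{\tau,1}\geq B_1$,
$Z_{\tau,2}\geq G_0$, $Z_{\tau,4}\geq G_0$ and $Z_{\tau,5}\geq G_2$.
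At time $3$,
\[
\Hm_3=\begin{bmatrix}g_0&g_2\\ \kappa_1&\tilde f_{12}\end{bmatrix},
\qquad
Z_{\tau,3}\geq B_1+\rho|g_2|^2+\rho^2|g_0\tilde f_{12}-\kappa_1g_2|^2 .
\]
The last two terms form a nonnegative quadratic in $g_2$ with leading
coefficient $\rho B_1$. Completing the square gives
$Z_{\tau,3}\geq B_1G_2'$, where $G_2'=1+\rho|g_2-\zeta|^2$ and $\zeta$
depends only on the other gains. Hence
$Z_\tau\geq(G_0B_1\min\{G_2,G_2'\})^2$. The bound \eqref{eq:mom} holds
for $\min\{G_2,G_2'\}$ uniformly in $\zeta$. Taking $s=3/5$ in
\eqref{eq:gal} and averaging over $g_2$ first, we get a contribution
$\dleq K^{3/5}\rho^{-3}\doteq\rho^{-3(1-r)}$.

\emph{3) One relay and $n=2k+1\geq3$.}
We use $\Lambda_1=\{1,\ldots,\ell\}$ with $\ell\in\{k,k+1\}$. There are
four cases:
\[
\begin{array}{lll}
\text{(a)}&\ell=k+1,\ \tau_1>k:&
 Z_\tau\geq\max\{G_0,B_1\}^{k+1}G_0^k\geq(G_0B_1)^{n/2};\\
\text{(b)}&\ell=k,\ \tau_1<k:&
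 Z_\tau\geq G_0^k\max\{G_0,G_1\}^{k+1}\geq(G_0G_1)^{n/2};\\
\text{(c)}&\ell=k+1,\ \tau_1\leq k:& Z_\tau\geq G_0^{k+1}G_1^k;\\
\text{(d)}&\ell=k,\ \tau_1\geq k.&
\end{array}
\]
With $s=2/n$, cases (a) and (b) contribute $\dleq\rho^{-2(1-r)}$.

If $r\geq k/n$, always take $\ell=k+1$. With $s=1/(k+1)$, case (c)
contributes
\[
\dleq K^{1/(k+1)}\rho^{-1-k/(k+1)}\doteq\rho^{-n(1-r)/(k+1)}.
\]
Since $n/(k+1)<2$, this gives the last line of \eqref{eq:odd}.

If $r<k/n$, we let the listening time depend on the channel, as in the
dynamic QMF of \cite{KOD}, and we remove case (d) by expurgation.
Generate tables for $2K$ messages and put $\Delta^2=\rho(8K)^{-1/k}$.
Call $\omega$ \emph{bad} if some $\omega'\neq\omega$ has
$|\xi_{0,t}(\omega)-\xi_{0,t}(\omega')|\leq\Delta$ for all $t\leq k$,
and \emph{good} otherwise. A message is bad with probability at most
$2K(\Delta^2/\rho)^k=1/4$. So with probability at least $1/2$ there are
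$K$ or more good messages.

The relay takes $\ell=k$ if $\kappa_1\Delta>4\eta$, and $\ell=k+1$
otherwise. A false explanation in case (d) satisfies
$\kappa_1|x_{0,t}-x'_{0,t}|\leq4\eta$ for all $t\leq k$, which is
impossible when a good message is sent. The event $\ell=k+1$ is
independent of $\gv$ and has probability
$P(B_1\leq1+16\eta^2\rho/\Delta^2)\dleq\rho^{nr/k-1}$. With $s=1/k$,
case (c) therefore contributes
\[
\dleq\rho^{nr/k-1}\,K^{1/k}\rho^{-2}\doteq\rho^{-(3-2nr/k)}.
\]
For given tables, let $p(\omega)$ be the probability, when $\omega$ is
sent, that some noise sample exceeds $\eta$ in modulus or that a false
explanation of length $n$ exists. We have shown that
$K^{-1}\sum_{\omega\text{ good}}p(\omega)$ has mean
$\dleq\rho^{-d_{1,n}(r)}$. It is at most three times its mean with
probability at least $2/3$. Choose tables for which this holds and at
least $K$ messages are good, and keep $K$ good messages. This
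completes the proof of Theorem~\ref{thm:ach}.
\end{IEEEproof}

\subsection{Consequences and comparisons}

For $N\geq2$ and any $r<1$, the transmit diversity bound is attained
if and only if $n\geq N+1$. For $N=1$, the whole curve $2(1-r)$ is
attained if and only if $n$ is even.

For one relay and even $n$, the optimal DMT exceeds the DDF bound
\eqref{eq:KC} for all $0<r<1$. For odd $n\geq3$ and $r\geq1-1/n$, DDF
has diversity $1-r$, whereas the optimum is $\frac{2n}{n+1}(1-r)$. Note
that the optimum is not monotone in the block length. At $r=1/2$ it
equals $1$ for $n=2$ and $3/4$ for $n=3$.

\emph{Remark.} Lemma~\ref{lem:miso} also shows that the DMT of the
point-to-point Rayleigh channel with $L$ transmit antennas, one receive
antenna and block length $n<L$ is $n(1-r)$. For the converse, apply
the lemma to the low-energy half of the code, as above. For
achievability, use a different antenna at each time. A Gaussian random
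code then has $P_e\leq K(\EE[(1+\rho|g_0|^2/2)^{-1}])^n\doteq K\rho^{-n}$.

\section{A DMT optimal code of length two for the single relay channel}
\label{sec:code}

For $N=1$ and $n=2$ the random tables can be replaced by digit
reversals. Tavildar and Viswanath \cite{TV} used digit reversal for two
parallel channels. Here the source reverses the whole message, and the
relay reverses as many leading digits as it can read.

\subsection{Construction}

Let $Q=\lceil\log\rho\rceil$ and
$D=\max\{1,\lceil r\log\rho/\log Q\rceil\}$, so that $D<Q$ for large
$\rho$. A \emph{digit} is a number $a+\imath b$ with
$a,b\in\{0,\ldots,Q-1\}$. For a string of digits put
\[
\varphi(u_1,\ldots,u_p)=\sqrt\rho\,\sum_{j=1}^pu_j(4Q)^{-j}.
\]
Since $\sqrt2(Q-1)/(4Q-1)<1/2$, we have $|\varphi|^2\leq\rho$. For the
same reason, if two strings, padded with zeros, first differ in
position $j$, then
\begin{equation}\label{eq:digit}
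|\varphi(\uv)-\varphi(\uv')|\geq\tfrac12\sqrt\rho\,(4Q)^{-j}.
\end{equation}
A message is a string $\uv$ of $D$ digits, so
$K=Q^{2D}\doteq\rho^{2r}$. The scheme is as follows.
\begin{enumerate}
\item The source sends $\varphi(u_1,\ldots,u_D)$ and then
$\varphi(u_D,\ldots,u_1)$.
\item The relay listens at time $1$ and finds a message $\hat\uv$ that
minimizes $|z_{1,1}-h_1\varphi(\hat\uv)|$. Let $m$ be the largest
integer in $\{1,\ldots,D\}$ with
$\sqrt\rho\,|h_1|(4Q)^{-m}>4\log\rho$, or $m=0$ if there is none. The
integer $m$ is itself a digit. At time $2$ the relay sends
$\varphi(m,\hat u_m,\ldots,\hat u_1)$.
\item The destination finds the pair $(\uv',m')$ whose noiseless
received signal, computed with relay symbol
$\varphi(m',u'_{m'},\ldots,u'_1)$, is nearest to $\yv$. It outputs
$\uv'$.
\end{enumerate}
The last step is a generalized likelihood ratio test, as in \cite{KC}.
It does not use $h_1$.

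\subsection{Error probability}

\begin{thm}
For $0\leq r\leq1$, this code has $P_e\doteq\rho^{-2(1-r)}$.
\end{thm}

\begin{IEEEproof}
The lower bound on $P_e$ was shown in the proof of
Theorem~\ref{thm:upper}. For the upper bound we may assume
$|v_{1,1}|\leq\log\rho$. Then
$|h_1||\varphi(\uv)-\varphi(\hat\uv)|\leq2\log\rho$, so by
\eqref{eq:digit} the first $m$ digits of $\hat\uv$ are correct.

Condition on $\uv$, $h_1$ and $v_{1,1}$. For a competitor $(\uv',m')$
with $\uv'\neq\uv$, let $\Delta_1,\Delta_2$ be the differences of the
source symbols and $\Delta_R$ the difference of the relay symbols. The
Chernoff bound, averaged over $\gv$, bounds the pairwise error
probability by
\[
\Big(1+\frac{|\Delta_1|^2+|\Delta_2|^2+|\Delta_R|^2}4
+\frac{|\Delta_1\Delta_R|^2}{16}\Big)^{-1}
\leq\min\Big\{\frac{16}{|\Delta_1\Delta_R|^2},\frac4{|\Delta_2|^2}\Big\}.
\]
Since $Q\doteq D\doteq4^D\doteq1$, the estimates below are uniform in
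the indices, and sums over the indices do not affect exponents. Let $i$
be the first position at which $\uv$ and $\uv'$ differ. Then
$|\Delta_1|^2\dgeq\rho Q^{-2i}$.
\begin{itemize}
\item Let $m'\neq m$. Then $|\Delta_R|^2\dgeq\rho$. At most
$Q^{2(D-i+1)}$ messages have a given $i$, so the total contribution is
$\dleq K\rho^{-2}$.
\item Let $m'=m$ and $i\leq m$, and let $j$ be the last differing
position not exceeding $m$. Then $|\Delta_R|^2\dgeq\rho Q^{-2(m-j)}$.
At most $Q^{2(j-i+1)+2(D-m)}$ messages have given $i$ and $j$, so the
total is again $\dleq K\rho^{-2}$.
\item Let $m'=m$ and $i>m$, and let $j$ be the last differing position.
Then $|\Delta_2|^2\dgeq\rho Q^{-2(D-j)}$. At most $Q^{2(j-m)}$ messages
have a given $j$, so the total is $\dleq KQ^{-2m}\rho^{-1}$.
\end{itemize}
The last case requires $m<D$. A given value $m<D$ occurs only if
$\sqrt\rho\,|h_1|\leq4(4Q)^{m+1}\log\rho$, which has probability
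$\dleq Q^{2m}\rho^{-1}$. Averaging over $h_1$ gives
$P_e\dleq K\rho^{-2}$.
\end{IEEEproof}

\section{Conclusion}

We have found the optimal DMT of single-antenna half-duplex relaying
for every number of relays, block length and multiplexing gain.
Finite length costs diversity only when the block is shorter than
$N+1$, or when a single relay cannot divide it into equal halves. The
further losses of DDF and of amplify and forward are due to those
protocols.

Some questions remain. When the relays hear each other, our decoder
uses the effective inter-relay gains, and we have not determined the
DMT without this knowledge. Our code is explicit only for $N=1$ and
$n=2$. Finally, the results concern exponents, and we make no claim
about the gap from outage at moderate SNR.

\appendices

\section{Short space-time codes: proof of Lemma~\ref{lem:miso}}
\label{app:miso}

A first-moment count shows that a codeword has, on average over $\gv$,
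many close competitors. The difficulty is that they might all come
close for the same few $\gv$. We handle this with a stopping argument
of the kind used for the reverse weak-type inequality for the maximal
function \cite{Stein}. We use two standard forms of the Vitali covering
lemma. A finite family of closed balls has a disjoint subfamily whose
threefold dilates cover its union. Any family of closed Euclidean balls
with positive bounded radii has a countable disjoint subfamily whose
fivefold dilates cover its union.

For fixed $\gv$, consider the $K$ points $\Xm_\omega\gv\in\CC^n$,
counted with multiplicity. Let $\nu_\omega(R)$ be the number of them
within distance $R$ of $\Xm_\omega\gv$. Call $\omega$ \emph{isolated}
if $\nu_\omega(4)=1$, and \emph{crowded} if
\begin{equation}\label{eq:crowd}
\nu_\omega(R)\geq2R^{2n}\quad\text{for some }R\geq1 .
\end{equation}

\subsection{Crowded messages cause errors}

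A closed ball of radius $R\geq1$ contains at most $R^{2n}$ isolated
points. For $R\leq2$ it contains at most one. For $R>2$, the balls of
radius $2$ about these points are disjoint and lie in a ball of radius
$2R$, and we compare volumes.

For crowded $\omega$, let $R_\omega$ be the largest radius satisfying
\eqref{eq:crowd}. It exists because $\nu_\omega$ is nondecreasing and
bounded. The ball of radius $R_\omega$ about $\Xm_\omega\gv$ contains
at least $R_\omega^{2n}$ non-isolated points. By maximality, its
threefold dilate contains fewer than $2(3R_\omega)^{2n}$ points in
all. The covering lemma now shows that the number of crowded messages
is at most $2\cdot9^n$ times the number of non-isolated messages.

Minimum distance decoding with uniformly broken ties is optimal. When
a non-isolated message is sent, it errs with probability at least an
absolute positive constant. Therefore
\begin{equation}\label{eq:crowderr}
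P_e\geq\frac cK\sum_{\omega}P_{\gv}(\omega\text{ is crowded}).
\end{equation}

\subsection{Every message is often crowded}

Fix $\omega$ and let $R_0=(K/2)^{1/(2n)}\geq1$. If $|\gv|\leq R_0/A$,
then $\nu_\omega(R_0)=K$ and $\omega$ is crowded. This event has
probability at least $c\min\{1,R_0/A\}^{2L}$, which proves the lemma if
$L\leq n$ or $R_0\geq A$.

Assume now that $L>n$ and $R_0<A$. For each $\omega'\neq\omega$ choose
a complex subspace $V_{\omega'}$ of dimension $L-n$ in the kernel of
$\Xm_\omega-\Xm_{\omega'}$. Put $\delta=1/(2A)$ and
\[
m(\zv,s)=1+\#\{\omega'\neq\omega:{\rm dist}(\zv,V_{\omega'})\leq s\}.
\]
Let $\mathcal V$ be the union of the unit balls of the $V_{\omega'}$.
For $\zv\in\mathcal V$, let $s_{\zv}$ be the largest $s\geq\delta$ with
$m(\zv,s)\geq2(s/\delta)^{2n}$. The value $s=\delta$ qualifies, and
$s_{\zv}\leq\delta R_0<1$. If $|\gv-\zv|\leq s_{\zv}$, then every
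$\omega'$ counted by $m(\zv,s_{\zv})$ satisfies
\[
|(\Xm_\omega-\Xm_{\omega'})\gv|\leq A\,{\rm dist}(\gv,V_{\omega'})
\leq2As_{\zv}=s_{\zv}/\delta .
\]
Thus $\omega$ is crowded, with $R=s_{\zv}/\delta$, for every $\gv$ in
the ball of radius $s_{\zv}$ about $\zv$.

From these balls select disjoint ones, with centers $\zv_j$ and radii
$s_j$, whose fivefold dilates cover $\mathcal V$. Give each
$V_{\omega'}$ its Lebesgue measure, normalized so that its unit ball
has measure $1$. The $j$th dilate meets at most
$m(\zv_j,5s_j)<2(5s_j/\delta)^{2n}$ of the subspaces, each in a set of
measure at most $(5s_j)^{2(L-n)}$. Summing over the $K-1$ subspaces,
\[
K-1\leq2\delta^{-2n}\sum_j(5s_j)^{2L}.
\]
The selected balls therefore have total volume at least $cKA^{-2n}$.
They lie in $\{|\gv|\leq2\}$, where the Gaussian density is bounded
below. Hence $P_{\gv}(\omega\text{ is crowded})\geq cKA^{-2n}$, and
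\eqref{eq:crowderr} completes the proof. \hfill$\blacksquare$

\section{Balanced schedules: proof of Lemma~\ref{lem:sched}}
\label{app:sched}

The concatenation of balanced schedules of lengths $n_1$ and $n_2$ is
balanced. Indeed, the two parts of a set $J$ have sizes at most
$n_1(\beta(J)+1)/(N+1)$ and $n_2(\beta(J)+1)/(N+1)$. We give three
basic constructions. In each of them $J$ is a nonempty subset of $[n]$.

\emph{1) Length $n=N+1$.} Take $\Lambda_i=\{1,\ldots,i\}$. Then
$\beta(J)=\max J-\min J\geq|J|-1$.

\emph{2) Lengths $N+2\leq n\leq2N$.} Here $1<\theta<2$. Put
\[
\ell_p=\min\{2p,\lfloor(p+1)\theta\rfloor\},\qquad 0\leq p\leq N.
\]
Then $\ell_0=0$, $\ell_N=n$, $\ell_p-\ell_{p-1}\in\{1,2\}$, and
$p\theta\leq\ell_p\leq(p+1)\theta$. Divide $[n]$ into the $N$ groups
$\{\ell_{p-1}+1,\ldots,\ell_p\}$. For $p<N$, relay $p$ listens at times
$1,\ldots,\ell_p$. Relay $N$ listens exactly at the first time of each
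group.

Let the first and last elements of $J$ lie in groups $p$ and $p'$.
Exactly $p'-p$ of the first $N-1$ relays bridge $J$. If $J$ has at most
one element in each group, then $|J|\leq p'-p+1\leq\beta(J)+1$.
Otherwise relay $N$ also bridges $J$, and
\[
|J|\leq\ell_{p'}-\ell_{p-1}\leq(p'-p+2)\theta=\theta(\beta(J)+1).
\]

\emph{3) Length $n=2N+1$ with $N\geq3$.} Divide $[n]$ into $N-1$
consecutive groups: one of size $4$, one of size $3$, and $N-3$ of size
$2$. For $p\leq N-2$, relay $p$ listens during the first $p$ groups and
then transmits. Within each group, the last two relays follow the
patterns LTLT and LLTT (L for listen, T for transmit), truncated to
the length of the group. Any two times in a group are bridged by at
least one of these two relays, and any three by both.

Suppose that $J$ meets $m$ groups. At least $m-1$ of the first $N-2$
relays bridge it. Consider its largest intersection with a group.
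\begin{itemize}
\item If this has size $1$, then $|J|=m$ and $\beta(J)\geq m-1$.
\item If it has size $2$, then $|J|\leq2m$ and $\beta(J)\geq m$.
\item If it has size $3$ or $4$, then $|J|\leq2m+3$ and
$\beta(J)\geq m+1$.
\end{itemize}
In all cases $|J|\leq2\beta(J)+1$. This is at most
$\theta(\beta(J)+1)$, because $\theta=2-1/(N+1)$ and $\beta(J)\leq N$.

For $N\geq3$ we have covered all lengths from $N+1$ to $2N+1$, and
appending blocks of length $N+1$ gives the rest. For $N=2$, the lengths
$3$ and $4$ generate every $n\geq3$ except $5$. For $N=1$, the length
$2$ generates every even $n$, and for $N=0$ the length $1$ generates
every $n$. \hfill$\blacksquare$

\end{document}
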